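# Divergent Gravitational Radiation from a Forming Naked Singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A naked singularity formed in gravitational collapse would let distant observers receive signals from a region of unbounded curvature. Such an object has been proposed as a strong source of gravitational waves, but numerical studies of perturbed dust collapse found only a finite energy flux. In this paper we prove from the full linearized Einstein equations that the flux can diverge. Every marginally bound self-similar dust collapse has a regular quadrupole mode that grows with an index between $9/13$ and $1$. Its singularity is naked when the mass parameter satisfies $\lambda\le0.1154\ldots$. For all $\lambda\le1/9$, with at most finitely many exceptions, such a mode produces divergent power at null infinity. If also $\lambda\le1/11$, the radiated energy is infinite. We deduce that no uniform bound on the power or the energy holds even for smooth dust clouds.

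## §1. Introduction

General relativity predicts that sufficiently strong gravitational collapse ends in a singularity. The cosmic censorship conjecture [1] asserts that the singularity is generically hidden from distant observers. Spherical dust collapse, described by the Lemaître-Tolman-Bondi (LTB) solution, nevertheless produces naked singularities from regular initial data [2–4]. It is therefore a useful model for asking what a visible singularity would emit. Nakamura, Shibata and Nakao [5] proposed that the formation of a naked singularity is accompanied by intense gravitational radiation.

Iguchi, Harada and Nakao [6] tested this proposal by integrating the even-parity quadrupole perturbations of an analytic LTB cloud numerically. They found that the Weyl scalar $\Psi_4$ diverges at the Cauchy horizon $u=u_0$, roughly as $(u_0-u)^{-0.88}$, but that the radiated power stays finite. A Newtonian eigenvalue problem, also solved numerically, gave the same answer [7]. Their review [8] concludes that dust collapse is unlikely to be a strong source within linear theory.

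Analytic work has concentrated on the self-similar LTB solution. Duffy and Nolan [9] proved that its odd-parity perturbations remain finite. For even parity, Waters and Nolan [10] argued that the modes regular at the center and on the past null cone of the singularity are finite at the Cauchy horizon. We shall see that their conditions at the center exclude a regular solution. Duffy and Nolan [11] later found a divergence of even-parity variables. They worked in an infinite cloud, with data on a surface of constant similarity variable, which ends on the singularity. This leaves open the flux at null infinity produced by data on a regular Cauchy surface. Related studies treat electromagnetic test fields in self-similar collapse [12] and rough gravitational perturbations of perfect-fluid naked singularities [13].

Let the self-similar solution have mass function $F=\lambda r$, with the shell $r$ becoming singular at $t=r$. Its singularity is naked for $\lambda\le\lambda_*\equiv6(26-15\sqrt3)=0.1154\ldots$. We prove the following.

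**(A)** For every $\lambda>0$ there is an even-parity quadrupole mode which is regular at the center, analytic across the past null cone, and grows as $|t|^{-\kappa}$ with $9/13<\kappa<1$.

**(B)** Let $0<\lambda\le1/9$, excluding at most finitely many values, and let the self-similar region be the core of a finite cloud as in §2.2. There are regular, compactly supported perturbation data for which the power at future null infinity satisfies
$$
P=C(u_0-u)^{2\mu-2}\,[1+o(1)],\qquad C>0,\qquad 0<\mu=\gamma_-(1-\kappa)<\tfrac{12}{13}.
\tag{1.1}
$$
Here $\gamma_-$ is the explicit redshift index (2.6). If also $\lambda\le1/11$, then $\mu<1/2$ and the radiated energy is infinite.

**(C)** There are smooth LTB clouds, with a nondegenerate central density maximum and a globally naked singularity, and smooth perturbations of them, which radiate arbitrarily large power and energy. The total mass is fixed, and the initial density and perturbation profiles stay bounded in $C^3$.

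The growing mode is a relativistic counterpart of the bar instability found in Newtonian collapse by Lin, Mestel and Shu [14] and by Hanawa and Matsumoto [15]. Its formulation as an eigenvalue problem follows Ref. [7] and the practice in critical collapse [16]. What is new is the proof that an eigenvalue exists in general relativity and that its outgoing amplitude is not zero.

In §2 we give the background and the perturbation equations. We prove (A) in §3, (B) in §4 and (C) in §5, and we summarize in §6. The gravitational constant and the speed of light are set to unity.

## §2. Even-parity perturbations of spherical dust collapse

### 2.1. Background spacetime

The marginally bound LTB solution is
$$
ds^2=-dt^2+R'^2dr^2+R^2d\Omega^2,\qquad R=\left(\frac{9F}{4}\right)^{1/3}T^{2/3},\qquad T\equiv t_s(r)-t .
\tag{2.1}
$$
A dot denotes $\partial_t$ at fixed $r$, a prime denotes $\partial_r$, and $\partial_R\equiv R'^{-1}\partial_r$. We define
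$$
\beta\equiv-\dot R=\sqrt{\frac FR},\qquad h\equiv\frac\beta R=\frac2{3T},\qquad
\sigma\equiv R\,\partial_R\ln T,\qquad c\equiv1-\sigma,\qquad m\equiv1+2c .
$$
Equation (2.1) then gives
$$
R\dot\beta=\frac{\beta^2}{2},\qquad R\,\partial_R\beta=c\beta,\qquad \frac{\dot R'}{R'}=-ch,\qquad
\dot\sigma=\frac{h\sigma m}{2},\qquad 8\pi\rho=mh^2 .
\tag{2.2}
$$
Along outgoing and ingoing radial null rays, respectively,
$$
R\,(\partial_t\pm\partial_R)\ln\beta=\frac\beta2\pm c .
\tag{2.3}
$$

### 2.2. Self-similar collapse

For $F=\lambda r$ and $t_s=r$ we use the infall speed $\beta$ as the similarity variable. The regular center is $\beta=0$. With $\theta\equiv\beta\,d/d\beta$ we have
$$
z\equiv\frac rT=\frac{3\beta^3}{2\lambda},\qquad \sigma=\frac{3z}{1+2z},\qquad c=\frac{1-z}{1+2z},\qquad \theta\sigma=\sigma m .
\tag{2.4}
$$
By Eq. (2.3), the past null cone of the singularity is the unique root $\beta_+$ of $c=\beta/2$. The Cauchy horizon is the smallest positive root $\beta_-$ of $c=-\beta/2$, so that
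$$
\lambda=\frac{3\beta_-^3(1-\beta_-)}{2+\beta_-}.
\tag{2.5}
$$
The right-hand side increases from $0$ to $\lambda_*$ as $\beta_-$ runs from $0$ to $\sqrt3-1$.

We shall need the indices that govern the null coordinates near these two surfaces [8, 17],
$$
\gamma_\pm\equiv\frac{m}{m-2c^2}\bigg|_{\beta_\pm},\qquad
\gamma_-=\frac{1-\beta_-}{1-\beta_--\beta_-^2/2}.
\tag{2.6}
$$
Since $m-2c^2=1+2c\sigma$, we have $1<\gamma_+<3$. The index $\gamma_-$ increases with $\lambda$. The values $\beta_-=2/3$ and $4/7$ correspond to $\lambda=1/9$ and $32/343>1/11$. Hence
$$
\gamma_-\le3\quad\text{for }\lambda\le\tfrac19,\qquad\qquad \gamma_-<\tfrac{21}{13}\quad\text{for }\lambda\le\tfrac1{11}.
\tag{2.7}
$$

To obtain a finite cloud, we keep $t_s=r$ and take $F$ smooth and nondecreasing, with $F=\lambda r$ for $r\le r_1$ and $F=2M\le2\lambda r_1$ for large $r$. The exterior is then Schwarzschild. Along an outgoing ray, $R$ increases as long as $\beta<1$. For $\lambda\le1/9$ the continuation of the Cauchy horizon therefore satisfies $\beta^2\le2\beta_-^2<1$, and the singularity is globally naked.

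### 2.3. Basic equations

We use the gauge invariants $k_{ab}$ and $k$ of Gerlach and Sengupta [18]. In the Regge-Wheeler gauge, an even-parity perturbation with a real normalized $l=2$ harmonic $Y$ is
$$
\delta g=Y\left[(k+\chi)(dt^2+\omega^2)+2\zeta\,dt\,\omega+kR^2d\Omega^2\right],\qquad \omega\equiv R'dr .
\tag{2.8}
$$
The variables of Refs. [6, 8] are $q=-\chi$ and $k_{01}=R'\zeta$. With Eq. (2.2), their three evolution equations (Ref. [8], §2.1.2) become
$$
\begin{aligned}
\ddot\chi&=\partial_R\eta-\frac{2\eta}{R}-\frac{4\chi}{R^2}+3ch\dot\chi-\frac{2\sigma h}{R}\zeta-4\sigma h\dot k,\\
\ddot k&=4h\dot k+h\dot\chi+\frac{\eta}{R}+\frac{2\chi}{R^2},\\
\dot\zeta&=2h\zeta+\eta,
\end{aligned}
\tag{2.9}
$$
where $\eta\equiv\partial_R\chi-2\sigma h\zeta$. Differentiating this definition gives
$$
\dot\eta=\partial_R\dot\chi+(c-2\sigma)h\eta-8\sigma h^2\zeta .
\tag{2.10}
$$

The data $(\chi,\dot\chi,\zeta,k,\dot k)$ can be chosen freely where $\rho>0$. The remaining three Einstein equations determine the density and velocity perturbations, and the Bianchi identity propagates them [6, 19]. In particular, data supported inside the cloud give a vacuum perturbation outside it. Regularity at the center requires $k=O(R^2)$, $\zeta=O(R^3)$ and $\chi=O(R^4)$. Up to an angular factor, the outgoing Weyl scalar is
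$$
\Psi_4\propto\frac{\zeta-k-\chi}{R^2}.
\tag{2.11}
$$

## §3. Unstable mode in self-similar dust collapse

### 3.1. Mode equations

Throughout we take $9/13\le\kappa\le1$ and write $p\equiv3\kappa+4$. We set
$$
\chi=T^{-\kappa}\beta^4X,\qquad R\eta+\chi=T^{-\kappa}\beta^4U,\qquad
\zeta=T^{-\kappa}\beta^3A,\qquad R\dot k=T^{-\kappa}\beta^3B,
\tag{3.1}
$$
where $X,U,A,B$ depend only on $\beta$. On a function $T^{-\kappa}\beta^nf(\beta)$, the operators $R\partial_t$ and $R\partial_R$ act on $f$ as $\frac\beta2(\theta+n+3\kappa)$ and $c\theta+nc-\kappa\sigma$. The definition of $\eta$ and Eqs. (2.9) therefore reduce to
$$
c\,\theta X=U-5X+\sigma\left[(4+\kappa)X+2A\right],
\tag{3.2}
$$
$$
c\,\theta U=\sigma H+\frac{\beta^2}{4}(\theta+p+3-6c)(\theta+p)X,
\tag{3.3}
$$
$$
(\theta+3\kappa-1)A=2(U-X),
\tag{3.4}
$$
$$
(\theta+3\kappa-3)B=2(U+X)+\beta^2(\theta+p)X,
\tag{3.5}
$$
where
$$
H\equiv(4+\kappa)U+4(A+B).
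$$
The variable $k$ is recovered as
$$
k=2T^{-\kappa}\beta^{-3\kappa}\int_0^\beta B(s)\,s^{3\kappa+1}ds .
$$

Let $Z\equiv\theta X$. Differentiating Eq. (3.2) and using Eq. (3.4), we find $c\,\theta Z=\theta U+bZ+\sigma G$, where
$$
b\equiv\sigma(m+4+\kappa)-5,\qquad G\equiv\left[(4+\kappa)m-4\right]X+4U+2(m+1-3\kappa)A .
$$
We combine this with Eq. (3.3) and put $\Delta\equiv c^2-\beta^2/4$. Eliminating $\theta U$ or $\theta Z$ gives
$$
\Delta\,\theta Z=\sigma H+c\sigma G+\left[cb+\frac{\beta^2}{4}(2p+3-6c)\right]Z+\frac{\beta^2}{4}p(p+3-6c)X,
\tag{3.6}
$$
$$
\Delta\,\theta U=c\sigma H+\frac{\beta^2}{4}\Big\{\sigma G+\left[\sigma(m+\kappa-1)+6c(\kappa+\sigma)\right]Z+cp(p+3-6c)X\Big\}.
\tag{3.7}
$$
If Eq. (3.2) is read as the definition of $U$, then $\theta X=Z$ and Eqs. (3.4)–(3.6) form a first-order system for $y=(X,Z,A,B)$. Its singular points on $\beta\ge0$ are the center and the zeros of $\Delta$.

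### 3.2. Regularity at the center

Near the center the system has the form $\theta y=[\mathsf M_0+O(\beta^2)]y$. The eigenvalues of $\mathsf M_0$ are $0$, $-5$, $1-3\kappa$ and $3-3\kappa$, all less than $1$. The Frobenius method thus gives a unique holomorphic solution with central values
$$
X_0=1-\kappa,\qquad Z_0=0,\qquad A_0=\frac{8(1-\kappa)}{3\kappa-1},\qquad B_0=-4,\qquad U_0=5X_0 .
\tag{3.8}
$$
We call it the regular solution. It has no term linear in $\beta$, and it depends analytically on $(\kappa,\lambda)$.

This solution is at least as smooth as the background. At fixed $t<0$, both $T$ and $\beta/R$ are analytic functions of $R^3$. In the Cartesian coordinates $x^i$ with $|x|=R$, the background metric is therefore $C^{3,1}$ and its density is $C^{2,1}$. The quantities $k/R^2$, $\zeta/R^3$ and $\chi/R^4$ are power series in $R$ with no linear term. Moreover $R^2Y$ is a quadratic polynomial, and $R\omega=x\cdot dx+hR^2dt$. The first nonsmooth term in Eq. (2.8) thus has degree at least five. Hence $\delta g$ is $C^{4,1}$, and the matter perturbations are $C^{2,1}$.

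In the notation of Ref. [10], this is the solution with indicial exponent $l-3-3s$, where $s=-\kappa$. It was discarded there because its Weyl scalars were estimated to diverge at the center. That estimate divides the metric perturbation by the square of the comoving coordinate. With the areal radius, as in Eq. (2.11), the scalars are finite.

### 3.3. Behavior at the past null cone and the Cauchy horizon

Only the equation for $Z$ is singular at $\beta_\pm$. At these points $\theta\Delta=-2c(m-2c^2)$. The total coefficient of $Z$ on the right-hand side of Eq. (3.6), including the term $cZ$ contained in $U$, is $2c[2\sigma(1+3c)+\kappa m]$. Since $2\sigma(1+3c)=2m-6c^2$, the residue matrix has eigenvalues $0,0,0,-\nu_\pm$, with
$$
\nu_\pm=3-\gamma_\pm(1-\kappa).
\tag{3.9}
$$
We have $\nu_+>2$ for all $\lambda$. By Eq. (2.7), $\nu_->2$ for $\lambda\le1/9$ and slightly beyond.

Appendix A constructs linear functionals $I_\pm$ on the solutions defined just below $\beta_\pm$. They depend analytically on $(\kappa,\lambda)$, and with $\xi=\beta_\pm-\beta$,
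$$
Z=I_\pm[y]\,\xi^{-\nu_\pm}+O(\xi^{1-\nu_\pm}),\qquad X,A,B=O(\xi^{1-\nu_\pm}).
\tag{3.10}
$$
A solution is holomorphic at $\beta_\pm$ if and only if $I_\pm[y]=0$.

Let $J(\kappa,\lambda)$ be the value of $I_+$ on the regular solution. We call a zero $\kappa$ of $J$ an eigenvalue. The corresponding mode extends analytically through the past null cone.

### 3.4. Existence of an eigenvalue

We now determine the sign of $J$ at the two ends of the interval. At $\kappa=9/13$ we take the regular solution, for which
$$
H_0=\frac{1220}{169}+\frac{64}{7}-16>0 .
$$
At $\kappa=1$ we take *minus* the regular solution, for which $X_0=U_0=A_0=0$ and $H_0=16$. In both cases $X_0\ge0$, $U_0\ge0$ and $H_0>0$. We claim that
$$
Z>0\quad\text{and}\quad\theta U>0\qquad\text{for }0<\beta<\beta_+ .
\tag{3.11}
$$
On this interval $\Delta>0$, $0<c<1$, $m>1$ and $p+3-6c>0$.

First consider small $\beta$. By Eqs. (3.6) and (3.7), both $(\theta+5)Z$ and $\theta U$ equal $\frac14p(p-3)X_0\beta^2+O(\beta^3)$ when $\kappa=9/13$. When $\kappa=1$, both equal $\sigma H_0+O(\beta^4)$. Hence (3.11) holds near the center.

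Suppose next that it holds on $(0,\beta_1)$, with $\beta_1<\beta_+$. Then $X\ge X_0$ and $U\ge U_0$ there. We use the fact that $(\theta+\alpha)f\ge0$, together with $\beta^\alpha f\to0$ at the center, implies $f\ge0$. Equations (3.4) and (3.5) give
$$
\begin{aligned}
(\theta+3\kappa-3)(B-B_0)&=2(U-U_0)+2(X-X_0)+\beta^2(Z+pX),\\
(\theta+3\kappa-1)(A+B-A_0-B_0)&=4(U-U_0)+2(B-B_0)+\beta^2(Z+pX),\\
(\theta+3\kappa-1)(A+2X)&=2U+2Z+(6\kappa-4)X,\\
(\theta+3\kappa-1)(2U-A)&=2\theta U+2X+(6\kappa-4)U .
\end{aligned}
$$
The condition at the center holds in the first line because $B-B_0=O(\beta^2)$, and in the others because $3\kappa>1$. Taking the lines in order, we obtain
$$
B\ge B_0,\qquad A+B\ge A_0+B_0,\qquad -2X\le A\le2U .
$$
In particular $H\ge H_0$.

We also have $G\ge0$. Indeed, the coefficient of $A$ in $G$ lies between $-2$ and $2(m-1)$. If it is negative, $A\le2U$ gives $G\ge[(4+\kappa)m-4]X\ge0$. Otherwise $A\ge-2X$ gives $G\ge\kappa mX+4U\ge0$.

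Equation (3.6) now has the form $\theta Z=g(\beta)Z+(\text{a positive term})$, with $g$ continuous, so that $Z(\beta_1)>0$. Equation (3.7) gives
$$
\theta U\ge\frac{c\sigma H_0}{\Delta}>0
\tag{3.12}
$$
up to and including $\beta_1$. There is thus no first point at which (3.11) fails, and the claim is proved.

Since $\Delta$ has a simple zero at $\beta_+$, inequality (3.12) shows that $U$ is unbounded there. The solution is not holomorphic at $\beta_+$, so $I_+\ne0$. By Eqs. (3.10) and (3.11), $I_+>0$. Restoring the sign at $\kappa=1$, we conclude that
$$
J(9/13,\lambda)>0>J(1,\lambda)\qquad\text{for every }\lambda>0 .
\tag{3.13}
$$
Hence an eigenvalue exists in $9/13<\kappa<1$. By Eq. (3.1), its mode grows as $|t|^{-\kappa}$ at fixed $r/t$. This proves (A).

## §4. Gravitational radiation from the unstable mode

A growing mode could still be holomorphic at the Cauchy horizon, and it would then emit no singular wave. We call an eigenvalue *radiating* if its mode has $I_-\ne0$. We show first that radiating eigenvalues exist, and then follow the wave to null infinity.

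### 4.1. Newtonian limit

We claim that every eigenvalue is radiating when $\lambda$ is small enough. Use $z$ as the independent variable, so that $\theta=3z\,d/dz$ and $\beta=\varepsilon z^{1/3}$ with $\varepsilon=(2\lambda/3)^{1/3}$. The parameter $\varepsilon$ enters the equations only through the explicit factors $\beta^2$. The Frobenius construction in the variable $z^{1/3}$ shows that the regular solution at $z=1/2$ is continuous in $(\kappa,\varepsilon)$, including $\varepsilon=0$.

Suppose that there are nonradiating eigenvalues $\kappa_i$ with $\varepsilon_i\to0$. We may assume $\kappa_i\to\kappa\in[9/13,1]$. By Rouché's theorem, for small $\varepsilon$ the only zeros of $\Delta$ in the complex disk $|z-1|\le1/2$ are the two real points corresponding to $\beta_\pm$. A nonradiating mode is holomorphic along the whole real diameter, and therefore in the whole disk.

On the boundary circle the coefficients converge uniformly and have no singularity. The modes, continued from $z=1/2$, thus converge uniformly on the circle. By the maximum principle they converge in the disk. Hence the regular solution with $\varepsilon=0$ is holomorphic at $z=1$.

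We show that this is impossible. For $\varepsilon=0$, put $W\equiv5X-U$. Equations (3.2)–(3.5) become
$$
\begin{aligned}
(1-z)\,\theta U&=3z\left[(4+\kappa)U+4A+4B\right],\\
(1-z)\,\theta W&=-5(1+2z)W+3z\left[(4+\kappa)W+6A-4B\right],\\
(\theta+3\kappa-1)A&=\tfrac25(4U-W),\\
(\theta+3\kappa-3)B&=\tfrac25(6U+W).
\end{aligned}
\tag{4.1}
$$
The only finite singular points are $z=0$ and $z=1$. The regular solution is a power series in $z$, which would therefore be entire.

Write $U=\sum_jU_jz^j$, and likewise for the other variables. The first two equations give
$$
\begin{aligned}
(j+1)U_{j+1}&=(j+4+\kappa)U_j+4A_j+4B_j,\\
\left(j+\tfrac83\right)W_{j+1}&=\left(j+\tfrac23+\kappa\right)W_j+6A_j-4B_j .
\end{aligned}
\tag{4.2}
$$
Since $W_0=0$, Eq. (3.8) gives $W_1=\frac38(6A_0-4B_0)>0$.

For $j\ge1$ put $n=3(j+\kappa)>5$, and eliminate $A_j$ and $B_j$ with the last two of Eqs. (4.1). The right-hand side of Eq. (4.2) is then $\mathsf N_j(U_j,W_j)^{\mathsf T}$, where
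$$
\mathsf N_j=\frac13\begin{pmatrix}n+12&0\\0&n+2\end{pmatrix}
+\frac{4}{5(n-1)}\begin{pmatrix}8&-2\\12&-3\end{pmatrix}
+\frac{8}{5(n-3)}\begin{pmatrix}6&1\\-6&-1\end{pmatrix}.
$$
Its determinant factorizes:
$$
9\det\mathsf N_j=n^2+14n+60+\frac{252}{n-1}-\frac{216}{n-3}
=\frac{(n-4)(n+3)(n+5)(n+6)}{(n-1)(n-3)}>0 .
\tag{4.3}
$$
Thus $(U_j,W_j)\ne0$ for all $j\ge1$. The matrix taking $(U_j,W_j)$ to $(U_{j+1},W_{j+1})$ tends to the identity as $j\to\infty$. The ratio of successive norms therefore tends to $1$, and the radius of convergence is exactly $1$. This contradiction proves the claim.

### 4.2. Continuation in the mass parameter

We extend the result to $\lambda\le1/9$ by a parity argument, which does not require the eigenvalue to be simple or unique. Let $N(\lambda)$ be the number of radiating eigenvalues in $(9/13,1)$, counted with their multiplicity as zeros of $J$. By Eq. (3.13) and §4.1, $N$ is odd for small $\lambda$.

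Fix $\lambda_0\in(0,1/9]$. The function $J(\cdot,\lambda_0)$ has finitely many zeros, and for $\lambda$ near $\lambda_0$ all eigenvalues lie near them. Let $\kappa_0$ be one such zero.

Near $(\kappa_0,\lambda_0)$, choose an analytic family of solutions $y_*$ with $I_+[y_*]=1$. If $y$ is the regular solution, then $y-Jy_*$ is holomorphic at $\beta_+$ and can be continued toward $\beta_-$. By Appendix A,
$$
Q(\kappa,\lambda)\equiv I_-[y-Jy_*]
$$
is real analytic. An eigenvalue is radiating exactly when $Q\ne0$.

By the Weierstrass preparation theorem, $J$ is locally a nonvanishing function times a product of irreducible real Weierstrass polynomials in $\kappa-\kappa_0$. If a factor divides $Q$, none of its roots is radiating. If a factor does not divide $Q$, its resultant with the remainder of $Q$ under Weierstrass division is an analytic function of $\lambda$ that is not identically zero. For $\lambda\ne\lambda_0$ close to $\lambda_0$, all real roots of this factor are then radiating.

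For such $\lambda$, therefore, $N(\lambda)$ counts the real roots of the factors of the second kind, summed over all $\kappa_0$. Nonreal roots occur in conjugate pairs, so $N(\lambda)$ has the parity of the total degree of these factors. This parity is the same on both sides of $\lambda_0$.

Finitely many such neighborhoods cover the interval from a small value of $\lambda$ to $1/9$. Hence $N$ is odd except possibly at their centers. A radiating eigenvalue thus exists for all but finitely many $\lambda\in(0,1/9]$.

### 4.3. Propagation to the exterior

Fix a radiating eigenvalue, and write $\nu=\nu_-$ and $\mu=3-\nu=\gamma_-(1-\kappa)$. By Eq. (2.7), $0<\mu<12/13$.

Consider the finite cloud of §2.2. Choose $t_i<0$ so that the past null cone meets $t=t_i$ at a radius $r<r_1/2$. As initial data we take those of the mode, multiplied by a smooth cutoff equal to $1$ for $r\le r_1/2$ and to $0$ for $r\ge3r_1/4$.

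The solution coincides with the mode to the past of the ingoing ray from $(t_i,r_1/2)$. On that ray $\beta>\beta_+$ increases and $d\ln r/d\ln\beta=-m/(\beta/2-c)$ is bounded. The ray therefore meets the Cauchy horizon at a positive radius. Let $r_a>0$ be smaller than that radius.

We extend the Schwarzschild null coordinates $u$ and $v$ inward along null rays and put $x=u_0-u$. For any large $v_1$, consider the region
$$
u_1\le u<u_0,\qquad r\ge r_a,\qquad v\le v_1,
$$
with $u_1$ close to $u_0$. The background is smooth on its closure. Define
$$
w\equiv\dot\chi-\eta,\qquad \mathbf f\equiv(\dot\chi+\eta,\ \chi,\ \zeta,\ \dot k).
$$
By Eqs. (2.9) and (2.10), these variables obey linear transport equations with smooth coefficients. The variable $w$ is transported along outgoing rays, which enter the region through $r=r_a$. The components of $\mathbf f$ are transported along ingoing rays or along $r=\text{const}$. These curves are transverse to $u=\text{const}$ and enter through $u=u_1$.

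On $r=r_a$, Eqs. (3.1) and (3.10) give
$$
w=R^{-1}T^{-\kappa}\beta^4\left(\frac\beta2-c\right)Z+O(x^{1-\nu})=w_a\,x^{-\nu}+O(x^{1-\nu}),\qquad w_a\ne0 .
$$
Let $\hat w(u)$ and $\hat f(u)$ be the suprema of $|w|$ and $|\mathbf f|$ on the outgoing ray $u$ within the region. Integration along the characteristics gives, for some constant $C_1$,
$$
\hat w\le C_1(x^{-\nu}+\hat f),\qquad \hat f\le C_1+C_1\int_{u_1}^u(\hat w+\hat f)\,du .
$$
Gronwall's inequality yields $\mathbf f=O(x^{1-\nu})$. The transport equation for $w$ then gives
$$
w=w_0(r)\,x^{-\nu}+O(x^{1-\nu}).
$$
Here $w_0$ solves a homogeneous first-order equation along the Cauchy horizon with $w_0(r_a)=w_a$, so it vanishes nowhere.

Since $\dot\chi$ and $-\eta$ both equal $w/2+O(x^{1-\nu})$, the second of Eqs. (2.9) reads
$$
\ddot k=-\frac{1-\beta}{2R}\,w+O(x^{1-\nu}).
$$
We have $\beta<1$ on the horizon and $2<\nu<3$. Two integrations along $r=\text{const}$ give
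$$
k=k_0(r)\,x^{\mu-1}+O(1),\qquad k_0(r)\ne0 .
\tag{4.4}
$$
Similarly $\partial_t(\zeta-k-\chi)=-w+O(x^{1-\nu})$. By Eq. (2.11), $\Psi_4$ diverges as $x^{\mu-2}$ at each finite radius.

### 4.4. Power and energy

In the Schwarzschild region the perturbation is described by the Zerilli-Moncrief function $\psi$, a local combination of the metric variables and their derivatives [20]. For $l=2$ it satisfies
$$
4\psi_{,uv}+V\psi=0,\qquad
k=\psi_{,v}-\psi_{,u}+\frac{6(R^2+MR+M^2)}{R^2(2R+3M)}\,\psi,
\tag{4.5}
$$
with a smooth potential $V=O(R^{-2})$. The power at future null infinity is (Ref. [8], Appendix B)
$$
P=\frac{3}{8\pi}\lim_{v\to\infty}k^2 .
\tag{4.6}
$$

The exterior perturbation vanishes before some retarded time $u_i$. Take $v_1$ so large that the strip $u_i\le u<u_0$, $v\ge v_1$ is vacuum. We integrate the second of Eqs. (4.5) inward from $u=u_i$ at constant Schwarzschild time. Since $x^{\mu-1}$ is integrable, $\psi$ is bounded on $v=v_1$.

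The first of Eqs. (4.5) gives
$$
\psi(u,v)=\psi(u,v_1)-\frac14\int_{u_i}^u\!du'\int_{v_1}^v\!dv'\,V\psi .
\tag{4.7}
$$
Because $V$ is integrable in $v$, Gronwall's inequality bounds $\psi$ on the whole strip. It follows that $\psi_{,v}=O(R^{-2})$ and that $\psi_{,u}(u,\infty)-\psi_{,u}(u,v_1)$ is bounded. Therefore
$$
k(u,\infty)=-\psi_{,u}(u,\infty)=k(u,v_1)+O(1).
$$
Equations (4.4) and (4.6) now give Eq. (1.1).

For $\lambda\le1/11$, Eq. (2.7) implies $\mu<\frac{21}{13}\cdot\frac4{13}<\frac12$. The energy radiated up to the time $u$ is then
$$
E=\frac{C}{1-2\mu}\,(u_0-u)^{2\mu-1}\,[1+o(1)],
\tag{4.8}
$$
which diverges. This proves (B).

The divergence needs no tuning of the data. The perturbations with bounded power form a linear subspace, and we have shown that it is proper. If $\alpha$ times our solution is added to any other perturbation, the power is bounded for at most one value of $\alpha$. For $\lambda\le1/11$ the same is true of finite energy.

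## §5. Gravitational radiation in smooth dust collapse

The self-similar density is $C^{2,1}$ but not smooth at the center. We now round off the center to obtain clouds with the central behavior studied in Refs. [6–8]. Fix a nonexceptional $\lambda\le1/11$ and the solution of §4.3.

### 5.1. Smooth initial data

We keep $F$ and set $t_s=\epsilon f(r/\epsilon)$. Here $f(s)$ is smooth for $s>0$, satisfies $df/ds\ge1$, equals $f(0)+s^{2/3}$ near $s=0$, and equals $s$ for $s\ge1$. The spacetime is unchanged for $r\ge\epsilon$.

In Cartesian coordinates with radius $\varrho=r^{1/3}$, the functions $t_s$ and $rt_s'$ are smooth, and by scaling they are bounded in $C^3$ on the cloud uniformly in $\epsilon$. For $r\le r_1$ we have $m=3/(1+2zt_s')$, where still $z=r/T=3\beta^3/2\lambda$. The initial density $mh^2/8\pi$ is therefore smooth, uniformly bounded in $C^3$, and has a nondegenerate maximum at the center.

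Since $t_s'\ge1$, we have $\beta/2+c\le0$ on $\beta=\beta_-$. By Eq. (2.3), outgoing rays from the regular center cannot cross this curve in $r\le r_1$. They all reach infinity with $u\le u_0$, so the central singularity is globally naked.

Near the center, each of the five initial profiles
$$
\chi/\varrho^4,\qquad \dot\chi/\varrho^4,\qquad \zeta/\varrho^3,\qquad k/\varrho^2,\qquad \dot k/\varrho^2
$$
of §4.3 has the form $g_1(\varrho^2)+r\,g_2(\varrho^2)$, with $g_1$ and $g_2$ analytic. We replace the factor $r$ by $t_s(r)$. The new profiles are smooth, uniformly bounded in $C^3$, and unchanged for $r\ge\epsilon$.

### 5.2. Radiated energy

Fix $u_1<u_0$. Choose $t_1<0$ later than the time at which the ray $u=u_1$ leaves the center of the self-similar cloud. This ray meets $t=t_1$ at some $r_*>0$. For small $\epsilon$ we have $\epsilon<r_*$, and the smooth cloud is regular for $t\le t_1$.

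Regard Eqs. (2.9) and (2.10) as a first-order system, and define
$$
\mathcal E=\int\left(\dot\chi^2+\eta^2+\frac{4\chi^2}{R^2}+\zeta^2+R^2\dot k^2\right)\frac{dR}{R^2}.
$$
In $\dot{\mathcal E}$, the terms with radial derivatives and the term $-2\eta/R$ combine into $2\partial_R(\dot\chi\eta/R^2)$. The terms in $\chi\dot\chi/R^4$ cancel. The remaining coefficients are controlled by $h$, $\beta$ and $\sigma/R$. These are bounded for $t_i\le t\le t_1$ uniformly in $\epsilon$, because $\sigma\le3rt_s'/T=O(\epsilon^{1/3}\varrho^2)$ in $r\le\epsilon$. Hence $\dot{\mathcal E}\le C_2\mathcal E$, with $C_2$ independent of $\epsilon$.

Now insert the solution of §4.3, as a function of $(t,r)$, into the equations of the smooth cloud. The errors in the equations for $\dot\chi$, $\eta$, $\zeta$ and $R\dot k$ vanish for $r\ge\epsilon$ and are $O(\varrho^2)$ for $r\le\epsilon$. Their squared norm in $\mathcal E$ is $O(\epsilon)$, as is that of the difference of the initial data. The difference of the two solutions therefore has $\mathcal E=O(\epsilon)$ up to $t=t_1$.

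In the region $t\ge t_1$, $u\le u_1$ the two backgrounds coincide, and the solutions are determined by their values on $t=t_1$, $r\ge r_*$. The same energy estimate shows that $k$ converges in $L^2_{\rm loc}$ there. By the second of Eqs. (4.5), so does $\psi$.

Every sequence $\epsilon\to0$ thus has a subsequence along which $\psi(\cdot,v_1)$ converges in $L^2(u_i,u_1)$ for almost every large $v_1$. By Eq. (4.7), $\psi(\cdot,\infty)$ converges as well, and $\psi_{,u}(\cdot,\infty)$ converges as a distribution. The $L^2$ norm is lower semicontinuous under this convergence. The energy $E_\epsilon$ radiated before the Cauchy horizon of the smooth cloud therefore satisfies
$$
\liminf_{\epsilon\to0}E_\epsilon\ge\int_{u_i}^{u_1}P\,du .
$$
Letting $u_1\to u_0$ and using Eq. (4.8), we obtain $E_\epsilon\to\infty$. This energy arrives within the fixed interval $(u_i,u_0)$, so the supremum of the power also tends to infinity. This proves (C).

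## §6. Summary

We have shown that self-similar dust collapse is unstable to a regular quadrupole mode for every value of the mass parameter. For $\lambda\le1/9$, which is about 96% of the naked range, and apart from finitely many values, such a mode makes the gravitational-wave power diverge at null infinity. For $\lambda\le1/11$ the total energy diverges too. As $\lambda\to0$, our upper bounds on the exponents of $P$ and $\Psi_4$ tend to $-18/13$ and $-22/13$. For an analytic cloud, Refs. [6–8] found a finite power and an exponent near $-0.88$ for $\Psi_4$.

These results do not contradict the calculations for a fixed analytic cloud. They show that finite flux is not a general property of naked singularity formation in dust, and that it does not hold uniformly even among smooth clouds.

Some restriction on $\lambda$ is unavoidable for this mechanism. As $\lambda\to\lambda_*$, the redshift index $\gamma_-$ diverges, while Eq. (3.13) keeps our eigenvalues away from $1$. The exponent $\mu$ then exceeds $1$.

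We have not shown that the finite exceptional set is empty, nor that our mode is the fastest growing one. All statements concern linear perturbations. At any finite amplitude the linear approximation fails before the Cauchy horizon is reached, and a nonlinear analysis is needed to find the energy actually released.

## Appendix A. Solutions near the Singular Points

Near $\beta_\pm$ the system of §3.1 has the form
$$
\xi\,\frac{dy}{d\xi}=\left[\mathsf R+O(\xi)\right]y,\qquad \xi=\beta_\pm-\beta,
$$
with coefficients analytic in $(\xi,\kappa,\lambda)$. Only the $Z$ row of $\mathsf R$ is nonzero, and its diagonal entry is $-\nu<-1$.

The matrix $j-\mathsf R$ is invertible for every integer $j\ge1$. Each vector of the three-dimensional kernel of $\mathsf R$ is therefore the value at $\xi=0$ of a unique holomorphic solution. This gives a basis of the holomorphic solutions that is analytic in the parameters.

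The adjoint system has exponents $0,0,0,\nu$. Its largest exponent gives a solution $\xi^\nu\ell(\xi)$ without logarithms, where $\ell$ is analytic in $\xi$ and in the parameters. The vector $\ell(0)$ is proportional to the $Z$ row of $\mathsf R$, so we can normalize its $Z$ component to $1$. The quantity
$$
I[y]\equiv\xi^\nu\,\ell\cdot y
\tag{A.1}
$$
is independent of $\xi$. It is a nonzero functional that vanishes on the three-dimensional space of holomorphic solutions, and hence only on that space.

Finally, solve Eq. (A.1) for $Z$ and insert the result into the equations for $X$, $A$ and $B$. These become a nonsingular linear system with a source of order $\xi^{-\nu}$. Gronwall's inequality gives $X,A,B=O(\xi^{1-\nu})$. Equation (A.1) then gives the formula for $Z$ in Eq. (3.10).
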